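# Chase Termination for Sticky Rules: Finding a Good Order Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether the restricted chase terminates can depend on the order of rule applications. Gogacz, Marcinkowski and Pieris showed that one can decide, for single-head sticky rules, whether *every* order terminates on every database. They asked about the version in which *some* terminating order suffices. We show that this version is $\Pi^0_2$-complete, and hence as hard as for arbitrary existential rules. This holds already for linear rules extended by one Cartesian product. On a given database, the existence of a terminating order is $\Sigma^0_1$-complete. If heads may have several atoms, termination of all fair orders on a given database is $\Pi^1_1$-complete. Our reductions remove all joins by naming variables apart, and then use constraints to discard the spurious derivations that this creates.

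## 1 Introduction

The *restricted chase* builds a model of a database and a set of existential rules. It invents a value only if no existing one satisfies the rule, so the order of rule applications can decide whether it ends. A standard illustration [5] is
$$E(x,y)\to\exists z.\,E(y,z)\qquad\qquad E(x,y)\to E(y,y).$$
If the second rule is preferred, the first is never applied. If the first is kept one step ahead, the chase of $E(a,b)$ is infinite, although every match is eventually satisfied.

Termination is undecidable in general [4], and research has therefore turned to classes with decidable query answering. *Sticky* rules [2] are one of the main such classes. Termination of their oblivious and semi-oblivious chase on all databases is PSpace-complete [1]. For single-head sticky rules, it is also decidable whether every restricted chase of every database is finite [7]. This leaves two natural problems.

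**Problem 1: Is there an order that terminates?** An engine can choose its order, so one finite chase per database is enough. Gogacz, Marcinkowski and Pieris ask about this version of termination for guarded and sticky rules [7, Section 7, question 3]. It is decidable for single-head linear rules [14] and $\Pi^0_2$-complete for arbitrary rules [8].

**Problem 2: Does every order terminate on the data at hand?** A ruleset that diverges on some database may still be safe on a given one. For arbitrary rules, this problem is $\Pi^1_1$-complete [3]. The procedure of [7] does not apply to it, since that procedure is free to choose the database.

Larroque and Manière recently showed that decidable query answering does not imply decidable termination [13]. Their class was built for this purpose, and they observe that the results for established classes had all been positive.

**Our solution.** We show that stickiness does not help with either problem:

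| Sticky rules | on a given database | on all databases |
|---|---|---|
| some chase is finite | **$\Sigma^0_1$-complete**, even single-head | **$\Pi^0_2$-complete**, even single-head |
| every chase is finite | **$\Pi^1_1$-complete** | decidable if single-head [7] |

Our approach resembles an idea that Küchenmeister, Ivliev, Arndt and Krötzsch use to stratify negation [12]. They *decouple* a derivation by naming shared variables apart, which retains all real derivations but admits spurious ones. They then use *constraints* to discard impossible cases. Their aim is a decidable approximation, whereas we use two similar steps for lower bounds. Decoupling all body atoms makes any ruleset sticky. The lost equalities become constraints, which we enforce by letting some rules make others redundant, an interaction known as *restraint* [10].

Section 3 gives the translation. It lets the chase violate a constraint, but only at the price of further work. Section 4 turns this into a game on words and solves Problem 1. Section 5 shows that one non-linear rule suffices, and Section 6 solves Problem 2. Two ideas are borrowed. Stopping a computation with a term that satisfies all its rules is the *emergency brake* of Krötzsch, Marx and Rudolph [11]. Using fairness to enforce recurrence is due to Carral et al. [3]. Full proofs are in the appendix.

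## 2 Preliminaries

**Rules.** Terms are constants, nulls or variables. An *instance* is a set of variable-free atoms, and a *database* is a finite instance without nulls. A *rule* has the form $\varphi\to\exists\vec z.\,\psi$, where the *body* $\varphi$ and the *head* $\psi$ are non-empty conjunctions of atoms over variables. Head variables outside $\vec z$ occur in the body. A *ruleset* is a finite set of rules.

A rule is *Datalog* if $\vec z$ is empty, *linear* if it has one body atom, and *single-head* if it has one head atom. It is *joinless* [6] if no variable occurs twice in its body. Stickiness marks certain body variables and forbids these to occur twice in a body [2]. We only need that every joinless ruleset is sticky.

**The chase.** A *match* of a rule over an instance $\mathcal I$ is a substitution that maps its body into $\mathcal I$. It is *satisfied* if it extends to map the head into $\mathcal I$. *Applying* it adds the head, with fresh nulls for $\vec z$. A *derivation* is a sequence of such applications. A null is *younger* than all terms that existed before its creation. An instance and a ruleset entail a nullary atom iff some finite derivation produces it.

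A *chase* is a derivation that applies only unsatisfied matches and is *fair*, meaning that every match is eventually satisfied. A finite chase thus ends in a model. A chase is *Datalog-first* if it applies other rules only when all Datalog matches are satisfied. A model of a database and a ruleset is *universal* if it maps homomorphically into each of their models.

**Termination.** A ruleset *sometimes terminates* on a database $D$ if some chase of $D$ is finite. It *always terminates* on $D$ if every chase of $D$ is finite. The first property is in $\Sigma^0_1$, so requiring it for all $D$ is in $\Pi^0_2$. The second is in $\Pi^1_1$, since an infinite chase can be coded as a function on $\mathbb N$ with an arithmetical property. It remains to prove lower bounds.

## 3 Decoupling: Trading Joins for Claims

We translate rulesets that inspect a labelled path. An atom $\mathit{edge}(y,a,y')$ is read as an edge from $y$ to $y'$ with label $a$. For a word $u=a_1\dots a_n$ of constants, take distinct new constants $y_0,\dots,y_n$ and let
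$$\mathsf{path}(u)=\{\mathit{edge}(y_{i-1},a_i,y_i)\mid 1\le i\le n\}\cup\{\mathit{start}(y_n)\}.$$

**Definition 1.** A *reader* is a ruleset $\mathcal S$ with a nullary predicate $\mathit{goal}$ such that:

1. Every rule has one head atom and two body atoms, which may be equal.
2. Whether $\mathit{goal}$ follows from one atom $\mathit{start}(w)$ and a set of edges depends only on the edges that lie on paths ending in $w$.
3. $\mathcal S$ contains the following rules, and uses $\mathit{tick}$ nowhere else:

$$\begin{aligned}
\sigma_1&:\ \mathit{start}(x)\wedge \mathit{start}(x)\to\exists z.\,\mathit{tick}(x,z)\\
\sigma_2&:\ \mathit{tick}(x,y)\wedge \mathit{tick}(x,y)\to\exists z.\,\mathit{tick}(y,z)\\
\sigma_3&:\ \mathit{tick}(x,x)\wedge \mathit{tick}(x,x)\to \mathit{goal}
\end{aligned}$$

$\mathcal S$ *accepts* $u$ if $\mathsf{path}(u)$ and $\mathcal S$ entail $\mathit{goal}$.

No derivation from a path applies $\sigma_3$. This rule becomes useful only after decoupling. Readers may use arbitrary joins, so they can simulate Turing machines:

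**Lemma 1.** *From a Turing machine $M$, one can compute a reader that accepts $a_1\dots a_n$ iff there is $i<n$ such that $a_i=a_n$ and $M$ halts on each of the inputs $1,\dots,n-i$.*

Our translation runs many copies of a reader. Each copy is named by a pair of terms, for which we use the variables $\vec s=(w,a)$ and $\vec s\,'=(w',a')$. Every predicate $p$ of $\mathcal S$ gets a version $\hat p$ with two extra arguments for this name.

**Definition 2.** Let $\rho$ be a rule $p(\vec t_1)\wedge q(\vec t_2)\to\exists\vec z.\,r(\vec t)$. Give each argument position of its body a new variable, so that the body becomes $p(\vec x)\wedge q(\vec y)$. Obtain $\vec g_\rho$ from $\vec t$ by replacing each body variable with the new variable at its first occurrence. The set $\mathsf{eq}(\rho)$ consists of $(w,w')$, $(a,a')$, and all pairs of new variables that replace the same variable.

**Example 1.** The body of $\sigma_3$ becomes $\mathit{tick}(x_1,x_2)\wedge\mathit{tick}(y_1,y_2)$, which any two $\mathit{tick}$-atoms match. The pair $(x_1,x_2)\in\mathsf{eq}(\sigma_3)$ records that the first should be a loop.

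**Definition 3.** The ruleset $\mathcal R_{\mathcal S}$ consists of the following rules, for all $\rho\in\mathcal S$ as in Definition 2 and, in (8), all $(u,v)\in\mathsf{eq}(\rho)$:

$$\begin{aligned}
&(1)& \mathit{Edge}(y,b,w)\wedge \mathit{Letter}(a)&\to \mathit{Sess}(w,a)\\
&(2)& \mathit{Sess}(w,a)&\to\widehat{\mathit{start}}(w,a,w)\\
&(3)& \mathit{Sess}(\vec s)\wedge \mathit{Edge}(y,b,y')&\to\widehat{\mathit{edge}}(\vec s,y,b,y')\\[4pt]
&(4)& \hat p(\vec s,\vec x)\wedge\hat q(\vec s\,',\vec y)&\to \mathit{Pair}_\rho(\vec s,\vec x,\vec s\,',\vec y)\\
&(5)& \mathit{Pair}_\rho(\vec s,\vec x,\vec s\,',\vec y)&\to \mathit{Sess}(\vec s)\\
&(6)& \mathit{Pair}_\rho(\vec s,\vec x,\vec s\,',\vec y)&\to\exists e,\vec z.\,\mathit{App}_\rho(\vec s,\vec x,\vec s\,',\vec y,e,\vec z)\\
&(7)& \mathit{App}_\rho(\vec s,\vec x,\vec s\,',\vec y,e,\vec z)&\to\hat r(\vec s,\vec g_\rho)\\
&(8)& \mathit{App}_\rho(\vec s,\vec x,\vec s\,',\vec y,e,\vec z)&\to \mathit{Claim}(\vec s,e,u,v)\\[4pt]
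&(9)& \mathit{Claim}(w,a,e,u,v)&\to\exists w'.\,\mathit{Fee}(w,a,e,u,v,w')\\
&(10)& \mathit{Fee}(w,a,e,u,v,w')&\to \mathit{Edge}(w,a,w')\\
&(11)& \mathit{Claim}(w,a,e,u,v)&\to \mathit{Fee}(w,a,e,u,u,a)\\
&(12)& \mathit{Claim}(w,a,e,u,v)&\to \mathit{Fee}(w,a,a,u,v,a)\\[4pt]
&(13)& \widehat{\mathit{goal}}(w,a)\wedge \mathit{Pair}_\rho(w'',a'',\vec x,\vec s\,',\vec y)&\to \mathit{App}_\rho(w,a,\vec x,\vec s\,',\vec y,a,a,\dots,a)
\end{aligned}$$

All these rules are joinless and single-head. Only (6) and (9) create nulls.

A *session* of an instance is a pair $\vec s$ for which $\mathit{Sess}(\vec s)$ holds. It is *closed* if $\widehat{\mathit{goal}}(\vec s)$ holds, and *open* otherwise. A hatted atom or an $\mathit{App}$-atom *belongs to* the pair in its first two arguments. An $\mathit{App}_\rho$-atom, or a match of (6), is *honest* if it makes all pairs in $\mathsf{eq}(\rho)$ equal. An atom $\mathit{Claim}(w,a,e,u,v)$ is *chargeable* if $u\neq v$ and $e\neq a$.

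Rules (4)–(8) run the decoupled reader and claim the equalities that each step should have checked. Rule (9) answers a claim with a new null, unless (11) or (12) supplies a witness first. Rule (13) is the brake: it satisfies all matches of (6) in a closed session, and none of the resulting claims is chargeable.

**Example 2 (cont.).** In a new session $(w,a)$, an honest use of $\sigma_1$ yields $\widehat{\mathit{tick}}(w,a,w,z)$ for a null $z$. Pairing this atom with itself under $\sigma_3$ closes the session. However, the claim that $w=z$ is chargeable. Rule (9) must create a null $w'$, after which (10) and (1) open a session $(w',b)$ for every letter $b$.

**Lemma 2.** *An instance that satisfies the Datalog rules of $\mathcal R_{\mathcal S}$ is a model of $\mathcal R_{\mathcal S}$ if all its sessions are closed and all matches of (9) on chargeable claims are satisfied.*

## 4 Sessions: A Game on Words

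A finite chase must close every session, since $\sigma_2$ would otherwise run forever. It can close $(w,a)$ honestly if the reader accepts the word on the path to $w$. Otherwise it has to cheat, which extends the path by $a$ and opens sessions for all possible next letters. The chase therefore faces an opponent who spells a word, and it must eventually reach an accepted prefix.

The *letter positions* are the argument of $\mathit{Letter}$, the middle argument of $\mathit{Edge}$, and the second component of each session name. The *alphabet* of a database is the set of constants in its letter positions.

**Lemma 3.** *Let $D$ be a database with alphabet $L$. If every infinite word over $L$ has a prefix accepted by $\mathcal S$, then $\mathcal R_{\mathcal S}$ has a finite Datalog-first chase on $D$.*

The lemma covers arbitrary databases, including those that imitate a computation gone wrong. Such a database only contributes finitely many starting points for the game.

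For the converse, let $L$ be a finite set of constants, let $a\in L$, and take distinct constants $w_0,w_1\notin L$. The database $D_{L,a}$ consists of $\mathit{Edge}(w_0,a,w_1)$, the atoms $\mathit{Letter}(b)$ for $b\in L$, and an atom $Q(a,\dots,a)$ for every predicate $Q$ of $\mathcal R_{\mathcal S}$. The last group of atoms is only needed in Section 5.

**Lemma 4.** *If some infinite word over $L$ begins with $a$ and has no prefix accepted by $\mathcal S$, then $\mathcal R_{\mathcal S}$ has no finite chase on $D_{L,a}$.*

The proof follows this word from $w_0$ and finds a chargeable claim in every session along the way.

**Example 3.** Take the reader of Lemma 1. With $m$ letters, the opponent must repeat a letter at distance at most $m$. By playing periodically, it avoids all shorter distances. Hence $D_{L,a}$ has a finite chase iff $M$ halts on $1,\dots,|L|$.

The database thus passes an input to $M$ through the size of its alphabet alone, and we obtain our main result.

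**Theorem 5.** *For single-head sticky rulesets, and already for joinless ones, it is $\Pi^0_2$-complete whether a ruleset sometimes terminates on all databases. It is $\Sigma^0_1$-complete whether it sometimes terminates on a given database.*

## 5 Further Restricting the Rules

**One product.** Problem 1 is decidable for single-head linear rules [14]. The non-linear rules of $\mathcal R_{\mathcal S}$ are projections of Cartesian products, and we can compute all these products at once.

**Theorem 6.** *Theorem 5 holds for single-head joinless rulesets in which all rules but one are linear. The remaining rule has the form $p_1(\vec x_1)\wedge\dots\wedge p_k(\vec x_k)\to \mathit{All}(\vec x_1,\dots,\vec x_k)$.*

**Finite universal models.** By Example 2, it follows logically that every session is closed. The difficulty lies entirely in deriving this without creating too much redundant material.

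**Corollary 7.** *The lower bounds of Theorem 5 hold for rulesets that have a finite universal model with every database. They also hold if only Datalog-first chases are admitted.*

## 6 Marks: Termination for All Orders

In Problem 2, a counterexample is an infinite chase, so a violated constraint must stop the computation. We again replace a join by an arbitrary choice of atom. We maintain *marks* on all pairs of distinct relevant terms, and a mark satisfies the rule that would continue after a wrong choice.

A *program* is a finite nondeterministic automaton with registers $\vec r$, which include $h,o,u,v$. Each transition carries one of the following instructions, where $r,r'$ are registers and $\gamma$ comes from a finite alphabet:
$$r:=r',\quad r:=\mathsf{new},\quad \mathsf{link}_\gamma(r,r'),\quad \mathsf{pick}_\gamma,\quad \mathsf{mark}(r,r'),\quad \mathsf{test}(r,r').$$
The *probe* of a transition is $(r,r')$ for $\mathsf{test}(r,r')$, and $(h,h)$ otherwise. Fix distinct constants $\star,k_0,h_0,x_0$. In the initial valuation $\vec r_0$, register $h$ holds $h_0$ and all others hold $x_0$.

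**Definition 4.** An *execution* is an infinite run from the initial state and valuation such that:

- $r:=r'$ copies a value, and $r:=\mathsf{new}$ stores a new value other than $\star$;
- $\mathsf{link}_\gamma(r,r')$ creates a $\gamma$-*arc* $(l,r,r')$, whose *owner* $l$ is a new value other than $\star$;
- $\mathsf{pick}_\gamma$ loads into $(o,u,v)$ either an existing $\gamma$-arc or a *forged* triple, whose first component is $\star$;
- $\mathsf{mark}(r,r')$ marks the pair of values in $r$ and $r'$;
- after each step, the pair of values in its probe is unmarked and differs from $(\star,\star)$;
- no pair of values is probed infinitely often.

It is *tidy* if nothing is forged and each value is in the registers at only finitely many steps.

For a program $P$, let $\mathcal R_P$ contain these joinless rules for each transition $t$ from $q$ to $q'$ with probe $(r_i,r_j)$:

$$\begin{aligned}
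&(14)& \mathit{State}_q(c,k,\vec r)\wedge[\mathit{Arc}_\gamma(o',u',v')]&\to A_t(c,k,\vec r^{\,*})\wedge B_t(c,k,\vec r^{\,*},c)\\
&(15)& A_t(c,k,\vec r)&\to\exists l.\,B_t(c,k,\vec r,l)\wedge \mathit{Used}(k)\\
&(16)& B_t(c,k,\vec r,l)&\to C_t(c,l,\vec r)\wedge E_t(c,l,\vec r,c)\wedge \mathit{Mark}(l,r_i,r_j)\wedge[\mathit{effect}]\\
&(17)& C_t(c,l,\vec r)&\to\exists k.\,E_t(c,l,\vec r,k)\wedge \mathit{Mark}(k,r_i,r_j)\\
&(18)& E_t(c,l,\vec r,k)&\to \mathit{State}_{q'}(c,k,\vec r)
\end{aligned}$$

The $\mathit{Arc}$-atom in (14) is present only for $\mathsf{pick}_\gamma$. The list $\vec r^{\,*}$ is $\vec r$ after the instruction, where $\mathsf{new}$ stores $k$ and $\mathsf{pick}_\gamma$ stores $(o',u',v')$. The *effect* is $\mathit{Arc}_\gamma(l,r,r')$ for $\mathsf{link}_\gamma(r,r')$ and $\mathit{Mark}(c,r,r')$ for $\mathsf{mark}(r,r')$. Other instructions have none. With $q_0$ the initial state, let
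$$D_P=\{\mathit{State}_{q_0}(\star,k_0,\vec r_0),\ \mathit{Used}(\star),\ \mathit{Mark}(\star,\star,\star)\}.$$

**Lemma 8.** *If $\mathcal R_P$ has an infinite chase on $D_P$, then $P$ has an execution. If $P$ has a tidy execution, then $\mathcal R_P$ has an infinite chase on $D_P$.*

Intuitively, (14) offers all possible next steps, (15) commits to one of them, and (17) checks its probe.

A *queue automaton* is a finite nondeterministic automaton whose transitions each enqueue or dequeue a specified letter. It starts with an empty queue. A run is *recurrent* if it visits a distinguished state infinitely often.

**Lemma 9.** *Let $Q$ be a queue automaton whose infinite runs all dequeue infinitely often. One can compute a program that has a tidy execution if $Q$ has a recurrent run, and no execution otherwise.*

The program stores the queue as a linked list and keeps its cells pairwise marked. Harel's theorem on recurring computations [9] then gives:

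**Theorem 10.** *For sticky rulesets, and already for joinless ones, it is $\Pi^1_1$-complete whether a ruleset always terminates on a given database.*

## 7 Conclusion

Three of the four termination problems for the restricted chase are as hard for sticky rules as for arbitrary rules. In particular, the question of [7] about terminating orders has a negative answer in the sticky case. Open questions include (1) whether Theorem 10 has an undecidable counterpart for single-head rules, (2) the least arity at which undecidability occurs, and (3) whether core chase termination is decidable for sticky rules [13]. By Corollary 7, our first reduction does not help with the last question.

## A Proofs for Section 3

**Proof of Lemma 1.** Consider the rules
$$\begin{aligned}
\mathit{start}(y')\wedge \mathit{edge}(y,a,y')&\to\exists c.\,\mathit{walk}(y,a,c)\wedge \mathit{first}(c)\\
\mathit{walk}(y',a,c)\wedge \mathit{edge}(y,b,y')&\to\exists c'.\,\mathit{walk}(y,a,c')\wedge \mathit{next}(c,c')\\
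\mathit{walk}(y',a,c)\wedge \mathit{edge}(y,a,y')&\to \mathit{input}(c).
\end{aligned}$$
Their chase of $\mathsf{path}(a_1\dots a_n)$ creates one $\mathit{next}$-chain $c_1,\dots,c_n$. It derives $\mathit{input}(c_d)$ exactly if $d<n$ and $a_{n-d}=a_n$.

Let $M'$ be the machine that, on unary input $d$, runs $M$ on $1,\dots,d$. Add the usual simulation of a Turing machine by existential rules (e.g., [4]), with a separate tape for each atom $\mathit{input}(c)$. The tape is initialised from the chain between $\mathit{first}$ and $c$, and $\mathit{goal}$ is derived if $M'$ halts on it. Only the three displayed rules read edges, and they only reach edges on paths that end in the start node. This gives Condition 2 of Definition 1.

Add $\sigma_1,\sigma_2,\sigma_3$. For Condition 1, split longer heads and bodies with auxiliary predicates, and duplicate single body atoms. None of this affects whether $\mathit{goal}$ follows from $\mathit{start}$- and $\mathit{edge}$-atoms. ∎

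**Proof of Lemma 2.** Consider a match of (6) on $\mathit{Pair}_\rho(\vec s,\vec x,\vec s\,',\vec y)$. By (5), $\vec s$ is a session, so it is closed. Rule (13) then provides a witness. A match of (9) has a witness from (11) if $u=v$, and from (12) if $e=a$. Otherwise its claim is chargeable, and it is satisfied by assumption. ∎

## B Proofs for Section 4

The *node positions* are the first component of each session name, the outer arguments of $\mathit{Edge}$, and the last argument of $\mathit{Fee}$. Rules (1)–(13) fill letter positions only from letter positions. They fill node positions only from node positions, from letter positions, or with the null created by (9). Hence:

> ($\dagger$) In any derivation from $D$, letter positions hold only members of the alphabet of $D$. Node positions hold only constants of $D$ and nulls created by (9).

**Proof of Lemma 3.** To *serve* a match is to apply it if it is unsatisfied, and then to apply unsatisfied Datalog matches until none is left. This takes finitely many steps.

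*Preparation.* Apply the Datalog rules exhaustively to $D$. Then serve (9) for every chargeable claim. An $\mathit{App}$-atom created by (13) has $e=a$ and yields no chargeable claim. From now on, new chargeable claims can therefore only come from dishonest applications of (6).

Assign the empty word to every term present after the preparation. When (9) later creates $w'$ from $\mathit{Claim}(w,a,e,u,v)$, call $w'$ a *child* of $w$ and put $\mathsf{word}(w')=\mathsf{word}(w)\,a$. By ($\dagger$), every term $w$ in a node position has a word over $L$. By (10), some $\mathit{Edge}$-path ending in $w$ spells this word.

While there is an open session $\vec s=(w,a)$, close it as follows.

*Case 1: $\mathcal S$ accepts $\mathsf{word}(w)$.* Fix a finite $\mathcal S$-derivation of $\mathit{goal}$ from $\mathsf{path}(\mathsf{word}(w))$. We follow it and maintain a map $\eta$ on its terms, such that $\hat p(\vec s,\eta(\vec t))$ is present for every atom $p(\vec t)$ obtained so far. Rules (2) and (3) provide such a map for the initial path.

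Suppose that the next step applies $\rho$. By (4), the images of its two premises form a $\mathit{Pair}_\rho$-atom, on which (6) has an honest match. Serve this match. Whether or not it had to be applied, a witnessing $\mathit{App}_\rho$-atom now exists. Extend $\eta$ by sending the fresh nulls of the step to the $\vec z$-arguments of this atom. Rule (7) supplies the image of the conclusion.

At the end, $\vec s$ is closed and no new claim is chargeable.

*Case 2: $\mathcal S$ does not accept $\mathsf{word}(w)$.* Serve (6) for $\sigma_1$, with $\widehat{\mathit{start}}(\vec s,w)$ as both premises. This gives a $\widehat{\mathit{tick}}$-atom that belongs to $\vec s$. Serve (6) for $\sigma_3$ with this atom as both premises, which closes $\vec s$. Finally, serve (9) for the finitely many new chargeable claims. They all begin with $\vec s$, so the nulls that (9) creates are children of $w$.

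*Termination.* Each session is treated at most once, and each term is the first component of at most $|L|$ sessions. The child relation thus forms a finitely branching forest with finitely many roots. A term with an accepted word has no children. An infinite branch would therefore spell an infinite word over $L$ without an accepted prefix, which is excluded. By König's lemma, the forest is finite.

Hence there are finitely many sessions, and the procedure stops. Its result is a model by Lemma 2. It applied only unsatisfied matches and gave priority to Datalog rules. ∎

**Proof of Lemma 4.** Let $a_1a_2\dots$ be the word, with $a_1=a$. Suppose that a finite chase of $D_{L,a}$ ends in the model $\mathcal I$.

Call $w_0$, $w_1$ and the nulls created by (9) *proper*. None of them is in $L$. A $\mathit{Fee}$-atom that was not created by (9) ends in a member of $L$. By (10), every proper null thus has exactly one incoming $\mathit{Edge}$ in $\mathcal I$. So does $w_1$, while $w_0$ has none.

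We construct proper nulls $w_2,w_3,\dots$, each younger than the one before, with $\mathit{Edge}(w_{i-1},a_i,w_i)\in\mathcal I$. This contradicts the finiteness of $\mathcal I$.

Given $w_0,\dots,w_n$ with $n\ge1$, let $\vec s=(w_n,a_{n+1})$. This is a session of $\mathcal I$ by (1), and no atom of $D_{L,a}$ belongs to it. Until $\widehat{\mathit{goal}}(\vec s)$ is derived, every $\mathit{App}$-atom that belongs to $\vec s$ is created by (6).

*The session is closed in $\mathcal I$.* Suppose not. By (2) and the rules for $\sigma_1$, there is an atom $\widehat{\mathit{tick}}(\vec s,t,t')\in\mathcal I$. Choose one with $t'$ as young as possible, and pair it with itself under $\sigma_2$. The witnessing $\mathit{App}$-atom in $\mathcal I$ was created by (6), so its last argument is younger than $t'$. Rule (7) then contradicts the choice of $t'$.

*Some $\mathit{App}$-atom is dishonest.* Consider the $\mathit{App}$-atoms that belong to $\vec s$ and were created before $\widehat{\mathit{goal}}(\vec s)$. Each stems, through (4) and (6), from two earlier hatted atoms. Suppose that all of them are honest. Then both premises always belong to $\vec s$, and they match the original body of the rule. A hatted atom that belongs to $\vec s$ is created by (2), (3) or (7). Dropping hats and session names thus gives an $\mathcal S$-derivation of $\mathit{goal}$ from
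$$\mathcal J=\{\mathit{start}(w_n)\}\cup\{\mathit{edge}(y,b,y')\mid \mathit{Edge}(y,b,y')\in\mathcal I\}.$$
The nulls of this derivation do not occur in $\mathcal J$, by ($\dagger$).

The only edges of $\mathcal J$ on paths ending in $w_n$ are $\mathit{edge}(w_{i-1},a_i,w_i)$ for $1\le i\le n$. By Condition 2 of Definition 1, $\mathcal S$ accepts $a_1\dots a_n$, a contradiction.

*The path continues.* The dishonest atom was created by (6), so its argument $e$ is a null. By (8), $\mathcal I$ contains a chargeable claim $\mathit{Claim}(\vec s,e,u,v)$. By (9), it also contains an atom $\mathit{Fee}(\vec s,e,u,v,w')$. This atom is not in the database, and neither (11) nor (12) can create it. So $w'$ was created by (9) and is younger than $w_n$. By (10), we can take $w_{n+1}=w'$. ∎

**Proof of Theorem 5.** Let $\mathcal S$ be the reader of Lemma 1 for $M$.

Suppose that $M$ halts on all positive inputs. Every infinite word over a finite alphabet repeats a letter, so it has an accepted prefix. By Lemma 3, $\mathcal R_{\mathcal S}$ sometimes terminates on all databases.

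Suppose that $M$ diverges on $m\ge1$, and let $L=\{b_1,\dots,b_m\}$. In the word $(b_1\dots b_m)^\omega$, equal letters have distance at least $m$, so no prefix is accepted. By Lemma 4, $D_{L,b_1}$ has no finite chase. Totality of Turing machines is $\Pi^0_2$-complete, which proves the first claim.

For the second, note that $a^\omega$ has an accepted prefix iff $M$ halts on input $1$. By Lemmas 3 and 4, this holds iff $D_{\{a\},a}$ has a finite chase. ∎

## C Proofs for Section 5

**Proof of Theorem 6.** The non-linear rules (1), (3), (4) and (13) are Datalog. Name their variables apart, and let $\varphi$ be the conjunction of all their bodies, with variables $\vec v$. Obtain $\mathcal R'$ from $\mathcal R_{\mathcal S}$ by replacing these rules with $\varphi\to\mathit{All}(\vec v)$ and a rule $\mathit{All}(\vec v)\to\psi$ for each of their heads $\psi$.

Once $\varphi$ has a match, every match of a replaced rule extends to a match of $\varphi$. A step of $\mathcal R_{\mathcal S}$ can then be simulated by at most two steps of $\mathcal R'$.

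The database $D_{L,a}$ matches $\varphi$ and has no $\mathit{All}$-atoms. A finite $\mathcal R_{\mathcal S}$-chase of it can thus be simulated, and then completed by adding the missing $\mathit{All}$-atoms. Conversely, deleting all $\mathit{All}$-atoms from a finite $\mathcal R'$-chase of it leaves a finite $\mathcal R_{\mathcal S}$-chase. So the two rulesets agree on every $D_{L,a}$.

It remains to treat an arbitrary database when $\mathcal R_{\mathcal S}$ sometimes terminates on all databases. First chase it with the linear rules of $\mathcal R'$. This ends, because no predicate depends on itself through these rules. If $\varphi$ now has no match, we have a model.

Otherwise, simulate a finite $\mathcal R_{\mathcal S}$-chase of the current instance, reading its nulls as constants. Then add the missing $\mathit{All}$-atoms. The rules $\mathit{All}(\vec v)\to\psi$ hold for the database's own $\mathit{All}$-atoms by the first phase. They hold for the others because the result satisfies $\mathcal R_{\mathcal S}$. ∎

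**Proof of Corollary 7.** The chase in Lemma 3 is Datalog-first, and Lemma 4 excludes all finite chases. This proves the second claim.

For the first, take any reader $\mathcal S$ and any database $D$. Run the preparation from the proof of Lemma 3. Then repeatedly add $\widehat{\mathit{goal}}(\vec s)$ for an open session $\vec s$ and apply the Datalog rules exhaustively. This creates no terms and no chargeable claims, so it ends in a finite model by Lemma 2.

The prepared instance maps homomorphically into every model of $D$ and $\mathcal R_{\mathcal S}$. Such a homomorphism also preserves the added atoms, since $\mathit{Sess}(\vec s)$ entails $\widehat{\mathit{goal}}(\vec s)$ by (2) and the rules for $\sigma_1$ and $\sigma_3$. ∎

## D Proofs for Section 6

**Proof of Lemma 8.** Consider any derivation from $D_P$ that applies only unsatisfied matches. The variable $c$ is always mapped to $\star$. The heads of (14) and (16) give two further properties.

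(a) An atom $A_t(\star,k,\vec r)$ always comes with $B_t(\star,k,\vec r,\star)$. Its match of (15) is thus satisfied iff $\mathit{Used}(k)$ holds. Hence (15) is applied at most once for each $k$, and never for $k=\star$.

(b) An atom $C_t(\star,l,\vec r)$ always comes with $E_t(\star,l,\vec r,\star)$ and $\mathit{Mark}(l,r_i,r_j)$. Until its match of (17) is applied, that match is satisfied iff $\mathit{Mark}(\star,r_i,r_j)$ holds. Hence (17) is never applied for $l=\star$.

A null created by (15) ends exactly one $B$-atom, so it is the second argument of at most one $C$-atom. Likewise, $k_0$ and each null created by (17) is the second argument of at most one $\mathit{State}$-atom. The only other term in these positions is $\star$. By (a) and (b), the nulls are therefore created in a single sequence $l_0,k_1,l_1,k_2,\dots$. Here (15) creates $l_n$ for $k_n$, and (17) creates $k_{n+1}$ for $l_n$. The passage from $k_n$ to $k_{n+1}$ performs one transition of $P$, which we call step $n$.

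*From a chase to an execution.* An infinite chase creates infinitely many nulls, and so defines an infinite run of $P$. We check Definition 4.

The values $k_n$ stored by $\mathsf{new}$ and the owners $l_n$ are new. An $\mathit{Arc}$-atom picked in step $n$ exists before $l_n$. It thus begins with $\star$ or was created by a $\mathsf{link}$ in an earlier step.

The effects of steps $0,\dots,n$ are present before $k_{n+1}$ is created, and so is $\mathit{Mark}(\star,\star,\star)$. By (b), the pair probed in step $n$ is unmarked and differs from $(\star,\star)$.

Finally, step $n$ also creates an atom $B_t(\star,k_n,\vec r,\star)$. By fairness and (16), $\mathit{Mark}(\star,r_i,r_j)$ eventually holds. By (b), the same pair is never probed after that.

*From a tidy execution to a chase.* Perform each step of the execution by one application of each of (14)–(18). After step $n$, let $K_n$ consist of $\star$ and all existing terms that occur in none of the applications for later steps. Before continuing, exhaustively apply the unsatisfied Datalog matches that use only terms of $K_n$.

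These extra applications only add atoms over $K_n$. Later steps probe values outside $K_n$, and the pairs that they probe have not been marked by the program. By (a) and (b), their matches of (15) and (17) are unsatisfied when their turn comes. So are their matches of (14), (16) and (18), each of which creates the first $A$-, $C$- or $\mathit{State}$-atom with the current $k$ or $l$ as its second argument.

By tidiness, every term eventually belongs to $K_n$. Hence every Datalog match is eventually satisfied. Every match of (15) is eventually satisfied by (a), since each $k_n$ gets used. A match of (17) is either applied or has $l=\star$. The derivation is therefore fair. ∎

**Proof of Lemma 9.** We use further registers $f$ (front), $b$ (back), $x$ and $z$, and the following macros:
$$\begin{aligned}
\mathsf{next}_\gamma&=\mathsf{pick}_\gamma;\ \mathsf{test}(o,o);\ \mathsf{test}(u,u);\ \mathsf{test}(u,x);\ x:=v\\
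\mathsf{part}&=\mathsf{mark}(x,z);\ \mathsf{mark}(z,x)\\
\mathsf{dequeue}_\gamma&=x:=f;\ \mathsf{next}_\gamma;\ \mathsf{mark}(f,f);\ f:=x\\
\mathsf{enqueue}_\gamma&=z:=\mathsf{new};\ x:=f;\ \mathsf{part};\ (\mathsf{next};\mathsf{part})^*;\ \mathsf{test}(x,b);\ \mathsf{link}_\gamma(b,z);\ b:=z
\end{aligned}$$
Here $\mathsf{next}$ chooses any $\mathsf{next}_{\gamma'}$, and $^*$ is a nondeterministic loop. The program replaces each transition of $Q$ by its macro. It appends $h:=\mathsf{new}$ if the transition enters the distinguished state.

Between macros, every execution satisfies the following invariant:

- There are distinct *current cells* $y_0,\dots,y_m$, with $y_0$ in $f$ and $y_m$ in $b$.
- Consecutive current cells are joined by one arc each, and these arcs spell the queue.
- Every other arc starts in a *former cell* $y$, for which $(y,y)$ is marked.
- All pairs of distinct current cells are marked.

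Initially, $x_0$ is the only cell. Suppose that $x$ holds a current cell when $\mathsf{next}_\gamma$ begins. The first test excludes forged triples, the second excludes arcs from former cells, and the third excludes arcs from other current cells. So $\mathsf{next}_\gamma$ moves $x$ along the arc that leaves it, and this must be a $\gamma$-arc. It follows that $\mathsf{dequeue}_\gamma$ preserves the invariant.

In $\mathsf{enqueue}_\gamma$, the loop is finite because $x$ advances in a finite list. The instruction $\mathsf{test}(x,b)$ forces it to end at $y_m$. Thus $z$ is marked against all current cells, and the invariant is again preserved.

An execution therefore simulates an infinite run of $Q$. It probes $(h,h)$ infinitely often, so it must change $h$ infinitely often. Hence the run is recurrent.

Conversely, simulate a recurrent run by always picking the correct arc and leaving each loop at $y_m$. Every probed pair then has the form $(y,y)$, where $y$ is the value of $h$, an owner, or a current cell. Such pairs are only marked for former cells. The run dequeues, enqueues and renews $h$ infinitely often. So every cell is eventually dequeued, every arc is picked finitely often, and every register is overwritten infinitely often. Each value is thus in the registers at only finitely many steps, and we have a tidy execution. ∎

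**Proof of Theorem 10.** It is $\Sigma^1_1$-complete whether a nondeterministic Turing machine has a run on the empty tape that re-enters its initial state infinitely often [9]. A queue automaton can simulate such a machine by cycling the configuration through its queue once per step. All its infinite runs then dequeue infinitely often. Let it visit its distinguished state whenever the machine re-enters its initial state.

Let $P$ be the program of Lemma 9 for this automaton. By Lemma 8, $\mathcal R_P$ always terminates on $D_P$ iff the machine has no such run. ∎
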